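\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sO}{\widetilde{O}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}{Example}

\title{Crystalline Frobenius, iterated Coleman integrals and $p$-adic heights in quasi-linear time}
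\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the entries of the Frobenius matrix of a smooth projective variety over a number field, at a prime of good reduction, are $p$-adic values of power series which satisfy linear differential equations with polynomial coefficients. Hence $N$ digits of them can be computed in time quasi-linear in~$N$. We obtain the same bound for iterated Coleman integrals on curves and for $p$-adic heights. Previous general methods take at least quadratic time, even for elliptic curves. For a fixed curve over~$\Q$ we give a second algorithm, uniform in~$p$, which takes time $\sO(N\min(p,\sqrt{pN}))$. This saves a factor~$N$ on the bounds of Kedlaya, Harvey and Best, and applies to integrals of any depth.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over a number field~$F$, with good reduction at a prime $\p$ above~$p$, and let $K$ be the completion of $F$ at~$\p$. The comparison with crystalline cohomology gives a Frobenius operator on
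\[
 H^i_{\mathrm{dR}}(X/F)\otimes_F K.
\]
Its eigenvalues are algebraic numbers. The entries of its matrix, in a basis defined over~$F$, are more subtle, and play the part of $p$-adic periods. When $X$ is a curve, Frobenius is also used to define the \emph{iterated Coleman integrals}
\[
 \int_P^Q\eta_1\cdots\eta_n
\]
of algebraic differentials, and through them the $p$-adic height pairing. This raises two questions.
\begin{enumerate}
\item Can the Frobenius matrix be computed modulo $p^N$ in time nearly linear in~$N$?
\item Can the same be done for Coleman integrals between given $p$-adic points, and for $p$-adic heights?
\end{enumerate}

Over the complex numbers, integrals of this kind can be evaluated in quasi-linear time by continuing solutions of differential equations along a path \cite{CC,vdH}. For elliptic curves with multiplicative reduction there is a $p$-adic arithmetic-geometric mean~\cite{HM}. At primes of good reduction the known methods are slower. For a fixed hyperelliptic curve, Kedlaya's algorithm \cite{Ked} gives the Frobenius matrix in time $\sO(pN^2)$, and Balakrishnan, Bradshaw and Kedlaya \cite{BBK} obtain single integrals at the same cost. (Here $\sO$ hides powers of $\log pN$.) For large $p$ the methods of Harvey \cite{Har07} and Best \cite{Best} have leading term $\sO(p^{1/2}N^{5/2})$. The extensions to other curves, fields and depths \cite{Tui,BT,CK,Bal} are at least quadratic in~$N$, as are the algorithms for heights \cite{MST,Har08,BB12,GM}. The reason is the same in each case: one writes down at least $N$ terms of a series, each to about $N$ digits.

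We will answer both questions affirmatively, without writing down any such series. The method rests on relating three kinds of object:
\begin{itemize}
\item one-parameter deformations of a lift of Frobenius;
\item matrices of overconvergent functions, which describe the action of Frobenius on iterated integrals;
\item long products of small matrices with entries in a number field.
\end{itemize}
For a fixed prime this gives time $\sO(N)$ for the Frobenius matrix of a variety of any dimension (Theorem~\ref{thm:frob}), and for iterated integrals on any curve (Theorem~\ref{thm:first}). For a fixed curve over $\Q$ and a varying prime we obtain both $\sO(pN)$ and $\sO(p^{1/2}N^{3/2})$, for the Frobenius matrix, iterated integrals and heights (Theorem~\ref{thm:second} and Corollary~\ref{cor:height}).

The closest earlier work is that of Caruso, Mezzarobba, Takayama and Vaccon \cite{CMTV}, who evaluate solutions of $p$-adic differential equations in quasi-linear time, with applications to polylogarithms and hypergeometric functions. This allows a Frobenius matrix to be moved along a family once it is known at a nearby point. As they observe, their continuation process does not leave the disc of convergence. We use their method inside residue discs; what is new here is the computation of Frobenius itself and the passage from one disc to another. Our second algorithm evaluates an overconvergent function by clearing denominators and truncating, as in Lauder's deformation method \cite{Lau,KT}. The idea that overconvergence should determine the initial value of a Frobenius structure appears in \cite[\S2.3]{Ked19}, and is used experimentally in~\cite{COS}. Proposition~\ref{prop:window} shows that in our setting a bounded number of coefficients is enough.

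After some preliminaries on recurrences, we deform a lift of Frobenius in Section~\ref{sec:lift}, and apply this to Frobenius matrices in Section~\ref{sec:frob} and to iterated integrals in Section~\ref{sec:coleman}. Section~\ref{sec:uniform} develops the algorithm which is uniform in~$p$. We end with heights and some small examples.

Throughout, the variety, the differentials and the number field are fixed, and the algorithms may use a finite amount of data depending on them. We do not estimate the dependence on the genus or the depth. We do not treat bad reduction, or end points in the residue disc of a pole.

\section{Holonomic Values}\label{sec:hol}

Let $\oo$ be the local ring of $F$ at~$\p$, with uniformiser~$\pi$, residue field $\F_q$ and completion~$\OO$. The valuation is normalised by $\val(p)=1$, and the valuation of a vector or polynomial is the least valuation of its entries. To compute a number \emph{to precision~$N$} is to find it modulo $p^N\OO$. Time means bit operations. The \emph{size} of an element of $F$ is the bit length of its coordinates in a fixed integral basis. Points of $X(K)$ are assumed to be available to precision $O(N)$.

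We call $c\in K$ a \emph{holonomic value} if $c=g(1)$, where $g\in F[[z]]$ has $\p$-adic radius of convergence greater than~$1$ and satisfies a nonzero linear differential equation over~$F[z]$. Holonomic values form an $F$-vector space. The first lemma is the classical method of binary splitting \cite{CC}.

\begin{lemma}\label{lem:split}
A fixed holonomic value can be computed to precision $N$ in time $\sO(N)$.
\end{lemma}

\begin{proof}
The coefficients $g_k$ satisfy a linear recurrence over $F[k]$. Collect enough consecutive coefficients, together with the partial sum, into a vector~$\gamma_k$. For large $k$ we then have $\gamma_{k+1}=U(k)\gamma_k/u(k)$, with $U$ a polynomial matrix and $u$ a polynomial over~$\OO_F$. We need $O(N)$ terms. A product of $l$ consecutive numerators or denominators has size $O(l\log N)$, so a balanced product tree gives the exact partial sum in time $\sO(N)$. One division in $K$ finishes the computation.
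\end{proof}

By an \emph{ordinary system} we mean a differential system
\begin{equation}\label{eqn:system}
 \rho(x)\,\mathbf g'=\mathbf A(x)\,\mathbf g,\qquad \rho(0)\ne0,
\end{equation}
with polynomial coefficients over~$\OO_F$. Let $\sum\mathbf g_kx^k$ be a solution and $a\in\OO_F$. Let $\gamma_k$ consist of $a^k\mathbf g_k,a^k\mathbf g_{k-1},\dots$, as far as the degree of the system requires, together with $\sum_{l\le k}\mathbf g_la^l$. Comparing coefficients gives
\begin{equation}\label{eqn:state}
 \gamma_{k+1}=\frac{U(k)\,\gamma_k}{\rho(0)(k+1)}\qquad(k\ge0),
\end{equation}
where the entries of $U$ have degree at most one in~$k$ and in~$a$.

\begin{lemma}\label{lem:sums}
Let $g$ and $\tilde g$ be components of solutions of two ordinary systems of bounded dimension and degree, whose coefficients and initial values have size $O(\log k)$. Suppose that the initial values are integral, and $\rho(0)$ a unit, at~$\p$. Let $a\in\OO_F$ have size $O(\log p)$. Then the coefficient of $x^{pk}$ in $g(x)\tilde g(x^p)$, and the value at $a$ of the part of this series of degree at most~$pk$, can be computed to precision $k$ in time
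\[
 \sO\bigl(k\min(p,\sqrt{pk})\bigr),
\]
uniformly in~$\p$.
\end{lemma}

\begin{proof}
The two numbers are
\[
 \sum_{i+j=k}g_{pi}\,\tilde g_j
 \qquad\text{and}\qquad
 \sum_{i+j=k}\Bigl(\sum_{l\le pi}g_la^l\Bigr)\tilde g_j\,a^{pj}.
\]
Both have the form $\sum_{i=0}^k\alpha(\gamma_{pi})\beta(\tilde\gamma_{k-i})$ with linear forms $\alpha,\beta$. Here $\gamma$ and $\tilde\gamma$ are the vectors \eqref{eqn:state}, formed at the point $1$ in the first case, and at $a$ and $a^p$ in the second.

For $i<j$, let $U_{ij}$ be the product of steps taking $\gamma_{pi}$ to $\gamma_{pj}$, and $V_{ij}$ the product taking $\tilde\gamma_{k-j}$ to $\tilde\gamma_{k-i}$. The terms of the sum with index in $[i,j)$ add up to $\gamma_{pi}^{t}B_{ij}\tilde\gamma_{k-j}$, where $B_{i,i+1}=\alpha^t\beta V_{i,i+1}$ and, for $i<j<l$,
\[
 U_{il}=U_{jl}U_{ij},\qquad V_{il}=V_{ij}V_{jl},\qquad
 B_{il}=B_{ij}V_{jl}+U_{ij}^tB_{jl}.
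\]
Written over the product of the denominators of the steps involved, the three matrices for $[i,j)$ have size $O((j-i)p\log pk)$. Balanced trees therefore give the exact sum in time $\sO(pk)$.

It remains to treat $p\ge k$, for which we use baby steps and giant steps \cite{CC,BGS}. The denominators have valuation $O(k)$, so we may compute numerators and denominators separately to precision $O(k)$. Put $b=\lfloor\sqrt{pk}\rfloor$. Form the polynomial matrix $U(t+b-1)\cdots U(t)$ and evaluate it at the $O(b)$ points $pi+bl$, where $i<k$ and $l<\lfloor p/b\rfloor$. The remaining $p\bmod b$ factors in each block of length $p$ are values of a second polynomial matrix at $k\le b$ points. The denominators are treated in the same way. Fast multipoint evaluation thus gives all the $\gamma_{pi}$ in $\sO(b)$ ring operations, and the $\tilde\gamma_j$ take $\sO(k)$ more. Each operation costs $\sO(k)$.
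\end{proof}

\section{Deformed Lifts of Frobenius}\label{sec:lift}

Let $Y$ be a closed subscheme of affine $m$-space over~$\oo$, with coordinates $y=(y_1,\dots,y_m)$, which is smooth of relative dimension~$d$. Let $A$ be its coordinate ring, $\hat A$ its $\pi$-adic completion, and $A^\dagger\subset\hat A$ the weak completion of $A\otimes\OO$. A subscript $F$ or $K$ means that $p$ has been inverted.

Consider a series $\eta(z)=\sum\eta_kz^k$ of functions or differential forms over~$A^\dagger_K$. We say that it is \emph{admissible} if, for some $\varrho>1$ and $\theta<1$, the $\eta_k$ are restrictions of forms on the closed polydisc of radius $\varrho$ whose Gauss norms are $O(\theta^k)$. Admissible series are stable under sums, products and~$d$, and these operations commute with setting $z=1$. The value of an admissible series of functions at a point of $Y(\OO)$ has radius of convergence greater than~$1$.

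Lifts of Frobenius are usually constructed by Hensel's lemma (see \cite{BEJ} for an explicit version). We insert a parameter into that construction.

\begin{lemma}\label{lem:lift}
There are an \'etale $A_F[z]$-algebra~$\EE$, a homomorphism of $A_F[z]$-algebras $\iota:\EE\to A_F[[z]]$, and $\tilde y\in\EE^m$, such that $\iota\tilde y$ is admissible and $y\mapsto(\iota\tilde y)(1)$ defines an $\OO$-linear endomorphism $\varphi$ of $A^\dagger$ lifting the $q$-power map.
\end{lemma}

\begin{proof}
Let $f$ be a column of generators for the ideal $I$ of~$Y$, with Jacobian matrix~$\sJ$. By smoothness the image of $\sJ$ over $A$ is a direct summand, so there is a matrix $\sB$ over $\oo[y]$ with $\sJ\sB\sJ\equiv\sJ\pmod I$. The entries of $f-\sJ\sB f$ lie in~$I$, and their partial derivatives vanish on~$Y$. Hence they lie in~$I^2$.

Consider the equation in an unknown vector~$t$, with coefficients in~$A$,
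\begin{equation}\label{eqn:hensel}
 (1-\sB\sJ)(y^q+\pi t)\cdot\pi t+(\sB f)(y^q+\pi t)=0.
\end{equation}
We have $f(y^q)\equiv0$ modulo~$\pi$. So after division by $\pi$ the linear part of \eqref{eqn:hensel} is congruent to $(1-\sB\sJ)+\sB\sJ=1$, and the equation becomes $t=t_0+\pi R(t)$ with $t_0\in A^m$ and $R\in A[t]^m$. Replace it by
\begin{equation}\label{eqn:deform}
 t=t_0+z\pi R(t).
\end{equation}
Let $\EE$ be the quotient of $A_F[z,t]$ by \eqref{eqn:deform}, with $\det(1-z\pi\,\partial R/\partial t)$ inverted, and put $\tilde y=y^q+\pi t$. Equation \eqref{eqn:deform} has a unique solution $\sum\pi^kt_kz^k$ in power series, and this defines~$\iota$. By induction, $t_k$ is an integer polynomial of degree $O(k+1)$ in the entries of $t_0$ and the coefficients of~$R$. It is therefore represented by polynomials of degree $O(k+1)$ in $\oo[y]$, which proves admissibility.

Put $y'=(\iota\tilde y)(1)$, and let $\mathfrak a\subset\pi\hat A$ be the ideal generated by the entries of $f(y')$. Multiply \eqref{eqn:hensel} by $\sJ(y')$. The first term then lies in $\pi\mathfrak a$, while the second is congruent to $f(y')$ modulo~$\mathfrak a^2$. Hence $\mathfrak a\subset\pi\mathfrak a$, so $\mathfrak a=0$, and $y\mapsto y'$ is a homomorphism.
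\end{proof}

We also need reduction in Monsky--Washnitzer cohomology to preserve admissibility. For a fixed prime no explicit estimate is required.

\begin{lemma}\label{lem:baire}
Let the classes of $\omega_1,\dots,\omega_h$ be a basis of the top cohomology of the de Rham complex of $A_K^\dagger$. Every admissible series of $d$-forms can be written as $\sum c_j(z)\omega_j+d\xi(z)$, where $\xi$ is admissible and each $c_j\in K[[z]]$ has radius of convergence greater than~$1$.
\end{lemma}

\begin{proof}
Let $\Omega^i_\varrho$ be the Banach space of $i$-forms on the polydisc of radius~$\varrho$. For each $l\ge1$, the triples
\[
 (\eta,c,\xi)\in\Omega^d_\varrho\times K^h\times\Omega^{d-1}_{1+1/l}
\]
such that $\eta=\sum c_j\omega_j+d\xi$ on $Y$ form a closed subspace. The projections of these subspaces cover $\Omega^d_\varrho$. By Baire's theorem one of them has non-meagre image, and is then surjective and open by Banach's theorem. For this $l$ we can choose $(c,\xi)$ of norm $O(\|\eta\|)$. Do so for each coefficient of the series.
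\end{proof}

\section{Frobenius Matrices of Projective Varieties}\label{sec:frob}

If $Y$ is the complement of a smooth relative divisor in a smooth proper $\oo$-scheme (the divisor may be empty), then $H^i_{\mathrm{dR}}(Y_F)\otimes K$ is naturally isomorphic to the rigid cohomology of its special fibre \cite{BC}. For affine $Y$ this is the cohomology of the de Rham complex of $A^\dagger_K$, on which Frobenius acts as $\varphi^*$ \cite{Ber}. A \emph{Frobenius matrix} will mean the matrix of this $K$-linear operator in a basis of $H^i_{\mathrm{dR}}(Y_F)$.

\begin{proposition}\label{prop:affine}
If such a $Y$ is affine of relative dimension~$d$, then the entries of its Frobenius matrix in degree $d$ are holonomic values.
\end{proposition}

\begin{proof}
Let $\omega_1,\dots,\omega_h$ be algebraic $d$-forms representing the basis. Extend $\omega_i$ to a polynomial form on affine space and substitute $\tilde y$ for~$y$, treating $z$ as a constant. This gives a form $\eta\in\EE\otimes_A\Omega^d_A$, such that $\iota\eta$ is admissible and $(\iota\eta)(1)=\varphi^*\omega_i$. Taking classes coefficient by coefficient, write $[\iota\eta]=\sum c_j(z)[\omega_j]$. The $c_j$ lie in $F[[z]]$. By Lemma~\ref{lem:baire} they have radius of convergence greater than~$1$, and the $c_j(1)$ are the required entries.

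As $\EE$ is \'etale, $d$ and $\partial/\partial z$ extend uniquely to it, and they commute with~$\iota$. The de Rham cohomology of the smooth $F(z)$-algebra $\EE\otimes F(z)$ is finite-dimensional \cite{Gro}, so the classes of the derivatives of $\eta$ are linearly dependent. Clearing denominators gives
\[
 \sum_l a_l(z)\,\frac{\partial^l\eta}{\partial z^l}=d\xi,
\]
with $\xi$ a form over $\EE$ and the $a_l\in F[z]$ not all zero. Applying $\iota$ and taking classes, we find that $\sum a_lc_j^{(l)}=0$ for each~$j$.
\end{proof}

\begin{theorem}[Frobenius matrices]\label{thm:frob}
Let $X$ be smooth and projective over~$\oo$. In every degree, the entries of its Frobenius matrix are holonomic values. In particular they can be computed to precision $N$ in time $\sO(N)$.
\end{theorem}

\begin{proof}
We may suppose that $X$ has pure relative dimension~$d$, and use induction on~$d$. The case $d=0$ is covered by Proposition~\ref{prop:affine}. Note that the assertion passes to any subspace which is defined over $F$ and stable under Frobenius, since the new entries are $F$-linear combinations of the old.

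The special fibre has a smooth hypersurface section over $\F_q$, by \cite{Poo}. Lifting its equation gives a smooth relative divisor~$H$, with $Y=X\setminus H$ affine. For $i<d$, the weak Lefschetz theorem embeds $H^i(X)$ in $H^i(H)$, and induction applies. For $i>d$ we use the hard Lefschetz theorem, since Frobenius multiplies the class of $H$ by~$q$.

Finally, $H^d(X)$ is the direct sum of its primitive part and $[H]\cup H^{d-2}(X)$. The second summand has been dealt with. By the Gysin sequence and the isomorphism $H^{d-2}(X)\cong H^{d-2}(H)$, it is the kernel of restriction to $H^d(Y)$. So the primitive part embeds in $H^d(Y)$, and Proposition~\ref{prop:affine} applies. The time bound is Lemma~\ref{lem:split}.
\end{proof}

\section{Iterated Coleman Integrals}\label{sec:coleman}

Now let $X$ be a smooth projective curve over $\oo$ with geometrically connected fibres. Let $D$ be a nonempty divisor \'etale over~$\oo$, and $Y=X\setminus D$. Choose forms $\omega_1,\dots,\omega_h$ over $A$ representing a basis of $H^1_{\mathrm{dR}}(Y_F)$.

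We use the following facts from \cite{Col,Bes02}. The Coleman functions on $Y$ form an $A^\dagger_K$-algebra, and are analytic on each residue disc. They are stable under pull-back by endomorphisms of $A^\dagger$, and under shrinking~$Y$. Every $1$-form with coefficients in this algebra has a primitive, unique up to a constant. In $\int_P^Q\eta_1\cdots\eta_n$ the form $\eta_1$ is integrated last.

Fix a depth~$n$; all words will have length at most~$n$. For a word $w$ in $1,\dots,h$, let $I_w$ be the corresponding iterated integral of the~$\omega_j$, so that $I_\emptyset=1$ and $dI_{jw}=\omega_jI_w$. Let $T(P,Q)$ be the matrix, indexed by words, which has the integral $I_u$ from $P$ to $Q$ in each position $(uv,v)$ and zero elsewhere. Then $T(P,R)=T(Q,R)T(P,Q)$.

\subsection{Reduction to a basis}

\begin{lemma}\label{lem:gauge}
Let $\eta_1,\eta_2,\dots$ be $1$-forms over $A_F$ or over $A^\dagger_K$, and let $b\in Y(\oo)$. There are unique functions $\Phi_{w,v}$ in the same ring such that $\Phi_{\emptyset,\emptyset}=1$, $\Phi_{w,v}=0$ for $|v|>|w|$, $\Phi_{w,\emptyset}(b)=0$ for $w\ne\emptyset$, and
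\begin{equation}\label{eqn:gauge}
 d\Phi_{jw,v}=\eta_j\Phi_{w,v}-\sum_i\omega_i\Phi_{jw,iv}.
\end{equation}
With all integrals starting at~$b$, we have $\int\eta_w=\sum_v\Phi_{w,v}I_v$. If $[\eta_j]=\sum M_{ji}[\omega_i]$, then the block of $\Phi$ with $|w|=|v|=l$ is $M^{\otimes l}$.
\end{lemma}

\begin{proof}
Suppose that row $w$ is known. We find row $jw$ by descending induction on~$|v|$. For $|v|=|jw|$, equation \eqref{eqn:gauge} says that $\Phi_{jw,v}$ is constant. If the $\Phi_{jw,iv}$ are known up to additive constants, then exactly one choice of these constants makes the right side of \eqref{eqn:gauge} exact. This determines $\Phi_{jw,v}$ up to a constant. The last constant is fixed at~$b$. The case $|v|=|w|$ gives $\Phi_{jw,iv}=M_{ji}\Phi_{w,v}$. The formula for $\int\eta_w$ follows by induction, since the two sides have the same differential and agree at~$b$.
\end{proof}

Thus it is enough to compute $T(P,Q)$. From now on $\Phi$ denotes the matrix obtained from the forms $\varphi^*\omega_j$, so that $M$ is the Frobenius matrix. Then
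\begin{equation}\label{eqn:equiv}
 T(\varphi P,\varphi Q)\,\Phi(P)=\Phi(Q)\,T(P,Q),
\end{equation}
because, as functions of~$Q$, both sides satisfy the same unipotent differential system and agree at~$P$.

Suppose that $P_i,Q_i\in Y(\OO)$ are indexed by $i\in\Z/\nu\Z$, with $\varphi P_i\equiv P_{i+1}$ and $\varphi Q_i\equiv Q_{i+1}$ modulo~$\pi$. Let $\Pi_P$ be the product of the matrices $T(\varphi P_i,P_{i+1})\Phi(P_i)$ for $i=\nu-1,\dots,0$, and define $\Pi_Q$ similarly. By \eqref{eqn:equiv},
\begin{equation}\label{eqn:dwork}
 T(P_0,Q_0)\,\Pi_P=\Pi_Q\,T(P_0,Q_0).
\end{equation}
The column indexed by $\emptyset$ expresses $(1-(M^\nu)^{\otimes l})(I_w)_{|w|=l}$ in terms of shorter integrals. The characteristic polynomial of $M$ lies in $\Z[t]$, and its roots have absolute value $\sqrt q$ or~$q$. For $l\ge1$ the determinant of this linear system is therefore a nonzero integer, bounded by a fixed power of~$q$. So \eqref{eqn:dwork} determines $T(P_0,Q_0)$, with a bounded loss of precision. This is Coleman's method. It remains to compute $T$ within a residue disc, and to compute~$\Phi$.

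\subsection{Integrals within a residue disc}

A \emph{chart} will be a finite map $x:X\to\PP^1$ together with a polynomial $r\in\oo[x]$, such that the inverse image of $\operatorname{Spec}\oo[x,1/r]$ is \'etale over it, lies in~$Y$, and has a coordinate ring which is free with basis $e_1,\dots,e_\mu$. The functions $e_iI_w$ then satisfy a system of the form \eqref{eqn:system}, in which $\rho$ is a constant times a power of~$r$. The next lemma is an application of the digit-burst method of \cite{CMTV}.

\begin{lemma}\label{lem:tiny}
If $P$ and $Q$ lie in one residue disc of a chart, then $T(P,Q)$ can be computed to precision $N$ in time $\sO(N)$. For a chart given by fixed equations over~$F$, this is uniform in~$\p$.
\end{lemma}

\begin{proof}
Let $S(a,a')$ be the transition matrix of the system, for $a,a'$ in the residue disc of $x(P)$. Over an unramified extension there are $\mu$ discs above this one. Let $E(x)$ be the matrix of values of the $e_i$ on them, which is integral and has an integral inverse. Then $S(a,a')$ is the direct sum of the $\mu$ matrices~$T$, multiplied on the two sides by $E(a')\otimes1$ and $E(a)^{-1}\otimes1$. Hence, for $k\ge1$, the coefficient of $t^k$ in $S(a,a+t)$ has valuation at least $-n\log k/\log p$.

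Let $a_j\in\OO_F$ approximate $x(Q)$ to precision~$2^j$, with size $O(2^j\log p)$. For $S(a_j,a_{j+1})$ we need $O(1+N/2^j)$ terms. After translation to~$a_j$, each step \eqref{eqn:state} has size $O(2^j\log p+\log N)$, so binary splitting takes time $\sO(N)$. Treat $x(P)$ in the same way, and join the two first approximations by one further step with $O(N)$ terms. There are $O(\log N)$ factors, with valuations bounded below, so $O(\log N)$ extra digits suffice to obtain $S(x(P),x(Q))$.

This matrix sends the vector $(e_i(P)\delta_{w,\emptyset})$ to $(e_i(Q)I_w)$. As some $e_i(Q)$ is a unit, we recover the~$I_w$.
\end{proof}

\subsection{The values of $\Phi$}

\begin{proposition}\label{prop:phi}
Let $\varphi$ be the lift of Lemma~\ref{lem:lift}. For $Q\in Y(\oo)$, the entries of $\Phi(Q)$ are holonomic values.
\end{proposition}

\begin{proof}
For any forms $\eta_1,\dots,\eta_l$, write $\Phi_v(\eta_1,\dots,\eta_l)$ for the function which Lemma~\ref{lem:gauge} attaches to the words $12\cdots l$ and~$v$. By uniqueness it is multilinear, so it extends to Laurent series of forms. By Lemma~\ref{lem:baire}, each step of its construction preserves admissibility, and by uniqueness the result commutes with setting $z=1$. As in Proposition~\ref{prop:affine}, each $\varphi^*\omega_j$ is the value at $1$ of an admissible series coming from a form over~$\EE$. Each entry of $\Phi(Q)$ is therefore $g(1)$, where
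\[
 g(z)=\Phi_v(\iota\eta_1,\dots,\iota\eta_l)(Q)\in F[[z]]
\]
has radius of convergence greater than~$1$, and the $\eta_i$ are forms over~$\EE$. We must find a differential equation for~$g$.

First we recall why the $I_v$, as formal series at~$b$, are linearly independent over the function field (compare \cite{Chen}). Order the words by length and then lexicographically. Take a relation $\sum a_vI_v=0$ whose largest word $w$ is as small as possible, with $a_w=1$. Its differential involves only smaller words, so $da_v+\sum_ia_{iv}\omega_i=0$ for every~$v$. Hence $a_v$ is constant when $|v|=|w|$. Taking $v$ with $w=jv$, we find a nontrivial combination of the $\omega_i$ which is exact, a contradiction.

It follows that the functions $\Phi_v$ obey the same rules of integration by parts as iterated integrals. Thus if one argument is~$df$, then $\Phi_v(\dots)(Q)$ is a difference of two such expressions with fewer arguments. In each of these, $f$ either multiplies a neighbouring form or is evaluated at $b$ or~$Q$. These identities are multilinear, and so hold for series too.

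Let $k\subset F((z))$ be the field generated over $F(z)$ by the values of $\iota(\EE)$ at $b$ and~$Q$. It is finite over $F(z)$, since $\EE$ is \'etale. Choose finitely many forms $\xi_i$ spanning the first de Rham cohomology of the smooth curve with ring $\EE\otimes_{F[z]}k$. Let $V\subset F((z))$ be the $k$-span of the series
\[
 \Phi_v(\iota\xi_{i_1},\dots,\iota\xi_{i_j})(Q)\qquad(0\le j\le l).
\]
Every form on this curve is a combination of the $\xi_i$ and an exact form. By integration by parts and induction on~$j$, the space $V$ contains the corresponding series for arbitrary forms on the curve. By Leibniz's rule it contains all the derivatives of~$g$. Since $V$ has finite dimension over $F(z)$, these are linearly dependent.
\end{proof}

\begin{theorem}[Coleman integrals, first version]\label{thm:first}
Fix $X$, $D$ and $\p$ as above, and $1$-forms $\eta_1,\dots,\eta_n$ on~$Y_F$. Given any $P,Q\in Y(\OO)$, the integral $\int_P^Q\eta_1\cdots\eta_n$ can be computed to precision $N$ in time $\sO(N)$.
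\end{theorem}

\begin{proof}
The end points lie in finitely many residue discs. After enlarging~$F$, which does not change the integrals, we can find an \'etale divisor $Z\subset Y$ of degree greater than twice the genus, with an $\oo$-point in each of these discs. The system $|Z|$ has no base points. So, after a further extension, there is a finite map $x:X\to\PP^1$ with fibre $Z$ over~$0$. This gives a chart containing all the discs.

Let $P_0,Q_0\in Z(\oo)$ be congruent to $P,Q$. We compute $\Phi(P_0)$ and $\Phi(Q_0)$ by Proposition~\ref{prop:phi} and Lemma~\ref{lem:split}. The points $\varphi P_0$ and $\varphi Q_0$ are found by applying Newton's iteration to \eqref{eqn:deform} at $z=1$. Now Lemma~\ref{lem:tiny} and \eqref{eqn:dwork}, with $\nu=1$, give $T(P_0,Q_0)$ and then $T(P,Q)$. Finally, Lemma~\ref{lem:gauge} expresses the required integral in terms of $T(P,Q)$ and of fixed algebraic functions evaluated at $P$ and~$Q$.
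\end{proof}

\section{Varying the Prime}\label{sec:uniform}

The differential equations found above depend on~$p$. We now give a different way of computing~$\Phi$, in which the equations have bounded order and degree.

Let $X$ be a smooth projective geometrically connected curve over~$\Q$, with finitely many given differentials. Choose a map $x:X\to\PP^1$ of degree~$\mu$. After a change of coordinate, there is a monic squarefree $r\in\Z[x]$, of degree~$\delta$, with $r(0)\ne0$, whose roots include all the branch values and the images of all the poles. We may suppose that $r$ has a rational root. Let $D$ be the reduced inverse image of the roots, and $Y=X\setminus D$. Note that the fibres over $0$ and $\infty$ lie in~$Y$.

The coordinate ring of $\PP^1\setminus\{r=0\}$ is a principal ideal domain, so that of $Y$ has a basis $e_1=1,e_2,\dots,e_\mu$ over it. Let $e_i^*$ be the dual basis for the trace. We take $F$ large enough that the points of~$D$, and the points $b_1,\dots,b_\mu$ above $x=0$, are rational over it.

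Discard finitely many primes, so that $p$ is unramified in~$F$, all these data have good reduction, and $r(0)$ and the denominators of the fixed functions and forms used below are units. In this section $A_0\subset A$ are the two coordinate rings over~$\OO$, and $C$ denotes a constant independent of~$\p$, which may change from line to line.

Let $\varphi$ be the unique lift of the $p$-power Frobenius over $\Z_p$ with $\varphi(x)=x^p$, extended $\OO$-linearly. It permutes the~$b_s$, say $\varphi(b_s)=b_{\tau(s)}$. We normalise $\Phi$ at $b=b_1$. The discussion of \eqref{eqn:dwork} applies with $q=p$, and with $\nu$ the residue degree of~$\p$.

\subsection{Uniform estimates}

We start with a form of Kedlaya's reduction lemma \cite{Ked}.

\begin{lemma}\label{lem:reduce}
Let $\eta$ be a $1$-form over $A$ with poles of order at most~$m$, and put $\lambda=\lfloor\log m/\log p\rfloor$. Then $p^\lambda\eta=\sum c_j\omega_j+df$, where $c_j\in\OO$ and $f\in A$ has poles of order at most $\max(m,C)$.
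\end{lemma}

\begin{proof}
Fix $m_0$ greater than twice the genus. In a local parameter along a section in~$D$, write $\eta=\sum_{k>-m}a_kt^{k-1}dt$, with $a_k\in\OO$. The principal part $p^\lambda\sum_{k<-m_0}a_kt^k/k$ is integral. Since $H^1(X_\OO,\OO(m_0D))=0$, some element of $A$ has these principal parts, up to poles of order~$m_0$. Subtracting its differential from $p^\lambda\eta$ leaves an element of $H^0(X_\OO,\Omega^1((m_0+1)D))$. This module is generated by finitely many fixed forms over~$\Q$, and their reductions are integral.
\end{proof}

Call a function or form, given for each~$\p$, \emph{moderate} if it can be written as
\begin{equation}\label{eqn:moderate}
 p^{-C}\sum_{m\ge0}p^mf_m,
\end{equation}
where $f_m$ is defined over $A$ and has poles of order at most $Cp(m+1)$. Sums, products and differentials of moderate elements are moderate.

\begin{lemma}\label{lem:moderate}
The image under $\varphi$ of a fixed function or form on $Y_\Q$ is moderate. So are the entries of~$\Phi$.
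\end{lemma}

\begin{proof}
Write $r(x^p)=r^p+p\Delta$. The algebra $A_0$ is generated by the $x^i/r$ with $i\le\delta$, and
\[
 \varphi(x^i/r)=\sum_{m\ge0}(-p)^m\,x^{pi}\Delta^m/r^{p(m+1)}
\]
is moderate. Fix a presentation $A=A_0[y]/(f)$ defined over~$\Q$. As $A$ is \'etale over~$A_0$, the Jacobian matrix of $f$ has a fixed left inverse~$\sB$. Let $\sB^{(p)}$ be the matrix of $p$th powers of its entries, and let $f^\varphi$ be obtained by applying $\varphi$ to the coefficients of~$f$. Then $\varphi(y)=y^p+pt$, where $\sB^{(p)}f^\varphi(y^p+pt)=0$.

After division by~$p$, this equation reads $t=t_0+pR(t)$. Here $R$ has bounded degree, and $t_0$ and the coefficients of $R$ are of the form \eqref{eqn:moderate} without the factor $p^{-C}$. A product of $l$ such elements is a sum $\sum p^mf_m$ with poles of order at most $Cp(m+l)$. As in Lemma~\ref{lem:lift}, we have $t=\sum p^kt_k$, where $t_k$ is a sum of products of $O(k+1)$ of them. Hence $t$ is moderate, and the first assertion follows.

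Now apply Lemma~\ref{lem:reduce} to each term of a moderate form. The loss in the $m$th term is at most $\log(Cp(m+1))/\log p\le m/2+C$. So the form equals $\sum c_j\omega_j+df$, with $\val(c_j)\ge-C$ and $f$ moderate. The construction of $\Phi$ uses a bounded number of such reductions and products.
\end{proof}

\subsection{Truncations and windows}

Expansion at the points $b_s$ embeds $A^\dagger_K$ in $\cS=K[[x]]^\mu$. On $\cS$ the trace is the sum of the components, and $(\varphi G)_s(x)=G_{\tau(s)}(x^p)$. Let $L\ge2$ be an integer, to be chosen later. For $G\in\cS$ put
\[
 G^{[i]}=r(x^p)^L\,\Tr\bigl(G\,\varphi(e_i^*)\bigr)\in K[[x]],
\]
so that $G=r(x^p)^{-L}\sum G^{[i]}\varphi(e_i)$.

We attach two kinds of number to~$G$. For $P\in Y(\OO)$ with $a=x(P)\in\OO$, let
\[
 \ev_P(G)=r(a^p)^{-L}\sum_i G^{[i]}_{\le\delta pL}(a)\;e_i(\varphi P),
\]
where the subscript denotes truncation. The \emph{window} $\win(G)$ is the vector of the coefficients of $x^{pk}$ in the series $G^{[i]}$, for $\delta L<k\le\delta L+c_0$. The constant $c_0$ will be fixed in Proposition~\ref{prop:window}.

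\begin{lemma}\label{lem:truncate}
If $f$ is moderate, then both $\win(f)$ and $f(P)-\ev_P(f)$ have valuation at least $L/C-C$.
\end{lemma}

\begin{proof}
The function $f\varphi(e_i^*)$ is moderate; take its constant $C$ to be an integer. Put $m=\lfloor L/(C+1)\rfloor$ and $l=Cm$. Then
\[
 p^C\Tr\bigl(f\varphi(e_i^*)\bigr)\equiv g/r^{pl}\pmod{p^m},
\]
where $g\in\OO[x]$ has degree at most $\delta pl$, as there is no pole at infinity. In the binomial expansion of $(r^p+p\Delta)^L$, the terms with fewer than $l$ factors $r^p$ are divisible by $p^{L-l}$, and hence by~$p^m$. So $p^Cf^{[i]}$ is congruent modulo $p^m$ to a polynomial of degree at most $\delta pL$. The congruence holds in the completion of $\OO[x,1/r]$, and so may be either expanded at~$0$ or evaluated at~$a$.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_\mu$ be the primitive idempotents of~$\cS$, and let $J_w\in\cS$ be the formal iterated integral which starts at $b_s$ in the $s$th component. For $\xi=(c_1,\dots,c_h,\kappa_2,\dots,\kappa_\mu)$ put
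\[
 G_\xi=\sum_jc_jJ_j+\sum_{s\ge2}\kappa_s\varepsilon_s.
\]
The window is small on moderate functions. The key point is that it is not small on these.

\begin{proposition}\label{prop:window}
There are constants $c_0$ and~$C$ such that, for all $L\ge C$ and all~$\xi$,
\[
 \val\bigl(\win(G_\xi)\bigr)\le\val(\xi)+C\log L.
\]
\end{proposition}

\begin{proof}
We first prove the inequality with $\varphi G_\xi$ in place of~$G_\xi$. Put $\sigma=\val(\win(\varphi G_\xi))$, and let $\mathbf H$ be the vector of coordinates of $G_\xi$ in the basis~$e_i$. Then $\win(\varphi G_\xi)$ consists of the coefficients of $x^k$ in $r^L\mathbf H$, for $\delta L<k\le\delta L+c_0$.

In coordinates, the equation $dG_\xi=\sum c_j\omega_j$ becomes $r^l\mathbf H'-\mathbf A\mathbf H=\sum c_j\mathbf w_j$. Here $l\ge1$, the polynomial matrix~$\mathbf A$ and the polynomial vectors $\mathbf w_j$ are fixed. Thus
\[
 \LL(r^L\mathbf H)=r^L\sum c_j\mathbf w_j,\qquad\text{where}\quad
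 \LL=r^l\frac{d}{dx}-Lr^{l-1}r'-\mathbf A.
\]
Let $\mathbf g$ be the part of $r^L\mathbf H$ of degree at most $\delta L$, and put
\[
 \mathbf E=\LL\mathbf g-r^L\sum c_j\mathbf w_j=\LL(\mathbf g-r^L\mathbf H).
\]
The first expression is a polynomial of degree less than $\delta L+c_0$, for some $c_0$ independent of $L$ and~$\p$; this defines~$c_0$. The operator $\LL$ has integral coefficients, and lowers degrees by at most one. So the second expression shows that $\val(\mathbf E)\ge\sigma$.

The function $f=r^{-L}\sum g_ie_i$ lies in~$A_K$, and
\[
 df-\sum c_j\omega_j=r^{-L-l}\sum E_ie_i\,dx.
\]
The left side is regular on~$Y_K$, with poles of order $O(L)$. The right side is divisible by $p^\sigma$ at the generic point of the special fibre. Hence this form is $p^\sigma$ times a form over~$A$. By Lemma~\ref{lem:reduce} and the uniqueness of the decomposition, the $c_j$ and the differences $f(b_s)-f(b_1)$ have valuation at least $\sigma-C\log L$. But $f$ and $G_\xi$ agree at $x=0$, so these differences are the~$\kappa_s$. This proves the inequality for $\varphi G_\xi$.

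Next, by \eqref{eqn:gauge},
\[
 \varphi J_j=\sum_iM_{ji}J_i+\Phi_{j,\emptyset}-\sum_s\Phi_{j,\emptyset}(b_s)\,\varepsilon_s.
\]
Also $\varphi$ permutes the~$\varepsilon_s$, whose sum is~$1$. Hence $\varphi G_\xi=G_{\Theta\xi}+f_\xi$, where $f_\xi$ is a combination of $1$ and the $\Phi_{j,\emptyset}$ with coefficients of valuation at least $\val(\xi)$. The matrix $\Theta$ is block triangular; its diagonal blocks are $M^t$ and an integer matrix of finite order. Its entries have valuation at least $-C$ by Lemma~\ref{lem:moderate}. The same holds for $\Theta^{-1}$, because $\det M$ is a nonzero integer of absolute value at most~$p^h$.

By Lemma~\ref{lem:truncate}, $\win(f_\xi)$ has valuation at least $\val(\xi)+L/C-C$. For $\xi\ne0$ and large $L$ this exceeds~$\sigma$. So $\win(G_{\Theta\xi})$ also has valuation~$\sigma$, and the result follows.
\end{proof}

\subsection{The algorithm}

Let $\Gamma=\sum_s\Phi(b_s)\varepsilon_s$, and let $\mathbf J$ be the matrix with $J_u$ in each position $(uv,v)$. Solving \eqref{eqn:gauge} in power series gives $\Phi=\varphi(\mathbf J)\,\Gamma\,\mathbf J^{-1}$. If $\bar u$ is the reverse of~$u$, this says that
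\begin{equation}\label{eqn:expand}
 \Phi_{w,v}=\sum_{w=w'w''}\ \sum_u(-1)^{|u|}\,\Gamma_{w'',uv}\;\varphi(J_{w'})\,J_{\bar u}.
\end{equation}
So the entries of $\Phi$ are linear combinations of a bounded number of \emph{basic series} $\varepsilon_s\varphi(J_{w'})J_u$.

To find the coefficients, write $\Gamma_{w,v}=c_{w,v}+\kappa_{w,v}$, where $c_{w,v}=\Phi_{w,v}(b_1)$ and $\kappa_{w,v}$ is a combination of $\varepsilon_2,\dots,\varepsilon_\mu$. We know that $\kappa_{w,v}=0$ for $|v|=|w|$, and $c_{w,\emptyset}=0$ for $w\ne\emptyset$. Take the words $w$ in order of increasing length, and for each of them the shorter words $v$ in order of decreasing length. Then \eqref{eqn:expand} reads
\[
 \Phi_{w,v}-c_{w,v}=\Bigl(\kappa_{w,v}-\sum_ic_{w,iv}J_i\Bigr)+G_{w,v}.
\]
Here $G_{w,v}$ involves only shorter rows of~$\Gamma$, the $\kappa_{w,iv}$, and the $\Gamma_{w,uv}$ with $|u|\ge2$, all of which have already been found. The left side is moderate, so
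\begin{equation}\label{eqn:solve}
 \win\Bigl(\kappa_{w,v}-\sum_ic_{w,iv}J_i\Bigr)\equiv-\win(G_{w,v})
\end{equation}
to precision $L/C-C$. We solve this for $\kappa_{w,v}$ and the~$c_{w,iv}$.

\begin{algorithm}[Iterated Coleman integrals]\label{algo}
\hfill\break
\textbf{Input:} A prime $\p$, a precision~$N$, and $P,Q\in Y(\OO)$ with $x(P),x(Q)\in\OO$.\\
\textbf{Output:} The matrices $M$ and $T(P,Q)$ to precision~$N$.
\begin{enumerate}
\item Set $L=CN$, for a sufficiently large constant~$C$. By Newton's iteration find points $P_i\equiv\varphi^iP$ and $Q_i\equiv\varphi^iQ$, for $0\le i<\nu$, whose $x$-coordinates are elements of $\OO_F$ of size $O(\log p)$. Find also their images under~$\varphi$.
\item For each basic series $G$, compute $\win(G)$ and all the $\ev_{P_i}(G)$ and $\ev_{Q_i}(G)$.
\item Solve the congruences \eqref{eqn:solve} in turn, to obtain~$\Gamma$. Its block of length one is~$M$.
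\item Compute $\Phi(P_i)$ and $\Phi(Q_i)$ by applying $\ev$ to \eqref{eqn:expand}.
\item Solve \eqref{eqn:dwork} for $T(P_0,Q_0)$, and move the end points to $P$ and~$Q$, using Lemma~\ref{lem:tiny} within each residue disc.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Coleman integrals, second version]\label{thm:second}
Fix a smooth projective geometrically connected curve $X$ over~$\Q$, rational $1$-forms $\eta_1,\dots,\eta_n$ on it, and a number field~$F$. Let $\p$ be a prime of $F$ outside a fixed finite set, and let $P,Q\in X(K)$ lie outside the residue discs of the poles. Then $\int_P^Q\eta_1\cdots\eta_n$ can be computed to precision~$N$, deterministically, in time
\[
 \sO\bigl(N\min(p,\sqrt{pN})\bigr).
\]
The same bound holds for the Frobenius matrix on $H^1_{\mathrm{dR}}$ of~$X$, or of any fixed open subcurve.
\end{theorem}

\begin{proof}
Enlarging $F$ as above requires us to factor a fixed polynomial modulo~$p$. This takes deterministic time $\sO(p^{1/2})$ \cite{Sho}.

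We check Algorithm~\ref{algo}. For a basic series $G=\varepsilon_s\varphi(J_{w'})J_u$ we have $G^{[i]}=g(x)\tilde g(x^p)$, where
\[
 g=(e_1J_u)_s,\qquad \tilde g=r^L\,(e_i^*J_{w'})_{\tau(s)}.
\]
The functions $e_iJ_w$, and likewise the $e_i^*J_w$, satisfy a fixed ordinary system. The factor $r^L$ only introduces coefficients of size $O(\log L)$. By Lemma~\ref{lem:sums}, step~2 can be done to precision $L$ in the stated time. Its results have valuation at least $-C\log L$, since the only denominators come from a bounded number of integrations in degrees $O(pL)$.

In step~3 the true solution has valuation at least $-C$, and so satisfies the computed congruence. By Proposition~\ref{prop:window}, any other solution agrees with it after a loss of $O(\log L)$ digits. One can be found by elimination with pivots of least valuation. There are boundedly many congruences, so $\Gamma$ is obtained to precision $L/C-C\log L$. By Lemma~\ref{lem:truncate} the same holds for the results of step~4. The loss in step~5 is bounded. Hence a suitable $L=O(N)$ is enough, and all steps other than the second take time $\sO(N)$. The cohomology of any larger open subcurve embeds in that of~$Y$, which gives the last assertion of the theorem.

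It remains to allow all the stated end points. The algorithm excludes the discs of the finite set $\Sigma$ of points lying above $\infty$ or a root of~$r$. Take a second map $x'$ from a general pencil in a linear system of large degree. Its fibre through each point of $\Sigma$ which is not a pole is reduced, and contains no pole. We can therefore arrange that the excluded sets for $x$ and $x'$ meet only in the poles. This remains true modulo almost all primes. Each of $P$ and $Q$ can then be joined, using one map or the other, to a fixed algebraic point outside both sets. Lemma~\ref{lem:gauge} and composition of paths give the required integral.
\end{proof}

\section{$p$-adic Heights}\label{sec:height}

Let $X$ be a curve over $\Q$ as in the last section, and let $D_1,D_2$ be divisors of degree zero over $\Q$ with disjoint supports. At a prime $p$ of good ordinary reduction, let $W\subset H^1_{\mathrm{dR}}(X/\Q_p)$ be the unit root subspace. Up to normalisation, the canonical cyclotomic height of Coleman and Gross \cite{CG} is
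\begin{equation}\label{eqn:height}
 \langle D_1,D_2\rangle_p=\int_{D_2}\omega_{D_1}+\sum_{\ell\ne p}n_\ell\log\ell.
\end{equation}
Here $\log$ is the $p$-adic logarithm, and the $n_\ell$ are rational intersection numbers, almost all zero and independent of~$p$. The form $\omega_{D_1}$ is the differential of the third kind with residue divisor $D_1$ such that $\Psi(\omega_{D_1})\in W$. By work of Besser \cite{Bes00,Bes04}, the map $\Psi$ is the unique Frobenius-equivariant retraction of $H^1_{\mathrm{dR}}(X\setminus\operatorname{supp}D_1)$ onto $H^1_{\mathrm{dR}}(X)$.

\begin{corollary}\label{cor:height}
Fix $X$, $D_1$ and~$D_2$. At every prime of good ordinary reduction, $\langle D_1,D_2\rangle_p$ can be computed to precision $N$ in time $\sO(N\min(p,\sqrt{pN}))$.
\end{corollary}

\begin{proof}
Suppose first that $p$ is large. Theorem~\ref{thm:second} gives the action of Frobenius on $H^1(X\setminus\operatorname{supp}D_1)$. Let $\chi$ be its characteristic polynomial on the quotient by $H^1(X)$. Then
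\[
 \Psi=\chi\bigl(\varphi^*|_{H^1(X)}\bigr)^{-1}\circ\chi(\varphi^*).
\]
The roots of $\chi$ have absolute value~$p$, and the eigenvalues on $H^1(X)$ have absolute value~$\sqrt p$. So the determinant to be inverted is a nonzero integer bounded by a fixed power of~$p$, and the loss of precision is bounded.

The lattice $H^1_{\mathrm{dR}}(X/\Z_p)$ is the direct sum of its unit root part and the holomorphic forms. Modulo $p^k$ the unit root part is the image of the $k$th power of Frobenius, which we compute by repeated squaring, as in \cite{Har08}. Fix a form $\omega$ of the third kind over $\Q$ with residue divisor~$D_1$. Then $\omega_{D_1}$ is $\omega$ minus the holomorphic component of $\Psi(\omega)$. The integral in \eqref{eqn:height} is thus a known combination of integrals of fixed forms between fixed algebraic points, and Theorem~\ref{thm:second} applies. It also applies to $\log\ell=\int_1^\ell dx/x$.

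For each of the finitely many remaining primes, use bilinearity to replace the $D_i$ by divisors linearly equivalent to multiples of them, whose supports are \'etale and disjoint over~$\Z_{(p)}$. These exist: write each class as a difference of very ample classes, and lift smooth, pairwise disjoint hypersurface sections of the special fibre \cite{Poo}. Then argue as before, using Proposition~\ref{prop:affine} and Theorem~\ref{thm:first}.
\end{proof}

For an elliptic curve this is, up to normalisation, the height computed by Mazur, Stein and Tate \cite{MST}; see \cite{BB15}. The value $\mathbf E_2(E,\omega)$ of Katz's $p$-adic modular form is read off from the unit root subspace, and so is obtained in the same time. Harvey's bounds \cite{Har08} for these two quantities are $\sO(pN^2)$, and $\sO(p^{1/2}N^{5/2})$ when $p>6N$.

\section{Examples}

We have not implemented the algorithms, and make no claim about the precision at which they overtake existing programs. The following examples illustrate the main steps, and can be checked by hand.

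\begin{example}[A holonomic value]
Let $Y$ be given by $y^2=2$, and take $p=5$. The lift of Frobenius is
\[
 y\mapsto y^5\bigl(1+(2-y^{10})/y^{10}\bigr)^{1/2}=4y\,(1-15/16)^{1/2}.
\]
So its eigenvalue on $y$ is $g(1)$, where $g(z)=4(1-15z/16)^{1/2}$. The real sum of this series at $z=1$ is~$1$. The $5$-adic sum has square~$1$ and is congruent to~$4$, so it is~$-1$, in agreement with the fact that $2$ is not a square modulo~$5$. For a hyperelliptic curve, the analogous deformation inserts $z^k$ in the $k$th term of Kedlaya's binomial series.
\end{example}

\begin{example}[A window]
Take $X=\PP^1$, $r=x^2-1$ and $\omega_1=dx/(1-x^2)$, so that $J_1=x+x^3/3+x^5/5+\cdots$. The first entry of $\win(\varphi J_1)$ is the coefficient of $x^{2L+1}$ in $r^LJ_1$, namely
\[
 \sum_{m=0}^L\binom Lm\frac{(-1)^m}{2m+1}=\frac{4^L}{(2L+1)\binom{2L}{L}}.
\]
Its valuation is at most zero for every odd $p$ and every~$L$. This one coefficient therefore distinguishes $\varphi J_1$ from a moderate function, as in Proposition~\ref{prop:window}.
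\end{example}

\begin{example}[Leaving the residue disc]
Let $\ell_n(x)=\sum_{p\nmid k}x^k/k^n$ be the modified polylogarithm. For $k>pL$, the coefficient of $x^k$ in $(1-x^p)^L\ell_n(x)$ is either zero or an $L$th difference of $k^{-n}$ with step~$p$, and so is divisible by~$p^L$. As in Lemma~\ref{lem:truncate}, the continuation of $\ell_n$ satisfies
\[
 \ell_n(a)\equiv(1-a^p)^{-L}\bigl[(1-x^p)^L\ell_n(x)\bigr]_{\le pL}(a)\pmod{p^L}
\]
for $a\in\Z_p$ with $a\not\equiv1\pmod p$. Take $p=3$, $n=1$ and $a=-1$, where the series itself diverges. For $L=1,2,3$ the right side is
\[
 -\frac14\equiv2\ (\mathrm{mod}\ 3),\qquad
 -\frac{29}{80}\equiv2\ (\mathrm{mod}\ 9),\qquad
 -\frac{929}{2240}\equiv11\ (\mathrm{mod}\ 27).
\]
These agree with $\ell_1(-1)=-\frac13\log4\equiv11\pmod{27}$.
\end{example}

\end{document}
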